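\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\F}{{\mathbb F}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}

\title[Cohomology of $p$-groups of fixed coclass]{Cohomology of $p$-groups of fixed coclass:\\ an elementary proof of finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carlson conjectured, and Symonds proved, that only finitely many mod $p$ cohomology rings occur among the finite $p$-groups of a given coclass. We give a short proof of this theorem, and of its version for bounded rank, for all primes at once. It uses only the spectral sequences of extensions whose kernel or quotient has order $p$, together with the Jennings Lie algebra. Neither the regularity theorem nor the coclass classification is needed.
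\end{abstract}

\maketitle

\section{Introduction}

A group of order $p^{m+c}$ and nilpotency class $m$ is said to have \emph{coclass} $c$. Carlson \cite{Carlson} showed that the $2$-groups of a given coclass have only finitely many mod $2$ cohomology rings, and he conjectured the same for odd primes. D\'iaz Ramos, Garaialde Oca\~na and Gonz\'alez-S\'anchez settled the non-twisted case \cite[Theorem 1.1]{DGG}, and they reduced the remaining case to a conjecture on cochain complexes. Symonds \cite{Symonds} then proved the full statement. The purpose of this paper is to give a simpler proof of it.

\begin{Thm}\label{thm:coclass}
For every prime $p$ and every integer $c$, the graded algebras $H^*(G;\F_p)$, with $G$ a finite $p$-group of coclass $c$, fall into finitely many isomorphism types.
\end{Thm}

No distinction between twisted and non-twisted groups will arise. The same argument gives the following theorem, conjectured in \cite{DGG2} and also proved in \cite{Symonds}. A group has \emph{rank} at most $r$ if each of its subgroups can be generated by $r$ elements.

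\begin{Thm}\label{thm:rank}
For every prime $p$ and every integer $r$, the graded algebras $H^*(G;\F_p)$, with $G$ a finite $p$-group of rank at most $r$, fall into finitely many isomorphism types.
\end{Thm}

The idea is to build $G$ from the trivial group by steps of order $p$. Each step leaves only finitely many possibilities for the cohomology ring, and all but a bounded number of them leave the ring unchanged. The first assertion holds with no hypothesis on the groups.

\begin{Prop}\label{prop:introstep}
Let $G$ be a finite $p$-group, and let $X$ be either a subgroup of index $p$ in $G$ or a quotient of $G$ by a central subgroup of order $p$. Then the graded algebra $H^*(X;\F_p)$ determines $H^*(G;\F_p)$ up to finitely many possibilities.
\end{Prop}

The steps that leave the ring unchanged are of the following kind.

\begin{Prop}\label{prop:introcyclic}
If $z$ is a central element of order $p^4$ in a finite $p$-group $\Gamma$, then $H^*(\Gamma/\langle z^{p^2}\rangle;\F_p)\cong H^*(\Gamma/\langle z^{p^3}\rangle;\F_p)$ as graded algebras.
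\end{Prop}

It then suffices to find a subgroup of bounded index with a central series in which nearly all steps are of this kind. For bounded rank it is a term of the Frattini series, and for fixed coclass it is a dimension subgroup.

The proof in \cite{Symonds} bounds the degrees of generators and relations by means of the regularity theorem \cite{Regularity}. It also uses Quillen's $F$-isomorphism theorem, the theory of powerful groups \cite{LM} and the cohomology of powerful $\Omega$-extendible groups \cite{Weigel,MS}. To pass from rank to coclass it uses Leedham-Green's structure theorem \cite{LG}, on which \cite{Carlson} and \cite{DGG} rely as well. None of these results is used here. What we quote is textbook material, listed in Section \ref{sec:homological} and Subsection \ref{subsec:jennings}. On the other hand, our noetherian arguments do not give the explicit bounds that can be read off from \cite{Symonds}.

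Several of our ideas have earlier sources. Counting the possible differentials, and then the algebras with a given associated graded algebra, is Carlson's method \cite[Theorem 2.1 and Proposition 3.1]{Carlson}. For quotients, versions of Proposition \ref{prop:introstep} with extra hypotheses appear in \cite[Theorem 3.3]{Carlson}, \cite[Section 4]{DGG} and \cite[Section 4]{GG}. The study of the spectral sequence for a subgroup of index $p$, as a route to Theorem \ref{thm:rank}, was proposed at the end of \cite{GG}. Further sources are indicated where they are used. The paper is organized as follows.

\begin{enumerate}[{Section} 1:]
\setcounter{enumi}{1}
\item We collect the standard cohomological facts that we need.
\item We construct the required series of subgroups, for bounded rank (Subsection \ref{subsec:chains}) and for fixed coclass (Subsection \ref{subsec:coclass}).
\item We prove Proposition \ref{prop:introstep}, as Theorems \ref{thm:index} and \ref{thm:central}.
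\item We prove Proposition \ref{prop:introcyclic} and apply it to the series of Section \ref{sec:groups}.
\item We deduce Theorems \ref{thm:coclass} and \ref{thm:rank}.
\end{enumerate}

\section{Preliminaries: Homological algebra}\label{sec:homological}

The prime $p$ is fixed, all groups are finite $p$-groups, and $H^*(G)$ stands for $H^*(G;\F_p)$. An \emph{algebra} is a non-negatively graded, graded-commutative $\F_p$-algebra whose degree zero part is $\F_p$. Bigraded algebras are graded-commutative with respect to the total degree, and isomorphisms preserve degrees. A finitely generated algebra is noetherian and is a finite set in each degree. The algebra $H^*(G)$ is finitely generated. For the material of this section see \cite{Evens} and \cite{Benson}.

\subsection{The spectral sequence of an extension}\label{subsec:lhs}
For $N\unlhd G$, the Lyndon--Hochschild--Serre spectral sequence
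\[
E_2^{s,t}=H^s(G/N;H^t(N))\Longrightarrow H^{s+t}(G)
\]
is multiplicative. Thus the differential $d_n$, of bidegree $(n,1-n)$, is a derivation, and $E_\infty$ is the bigraded algebra associated with a multiplicative filtration of $H^*(G)$ that is finite in each degree. The edge maps are inflation and restriction. In particular, the bottom row and the image of $H^*(G)\to H^*(N)$ consist of permanent cycles.

\subsection{Kernel of order $p$}\label{subsec:kernel}
Let $C\le G$ be central of order $p$, put $R=H^*(G/C)$, and let $e\in R^2$ be the extension class. Then $H^*(C)$ is free over $\F_p[\eta]$ with basis $1,\xi$, where $\xi$ has degree $1$ and $\eta=\beta\xi$ is its Bockstein. For a suitable choice of $\xi$ we have
\[
E_2=R\otimes H^*(C)=R[\eta]\oplus R[\eta]\xi,\qquad d_2(\xi)=e .
\]
A class in $H^t(C)$ is \emph{transgressive} if it survives to $E_{t+1}$. By the transgression theorem, Steenrod operations take transgressive classes to transgressive classes (\cite[\S4.8]{Benson}, \cite[\S6.2]{McCleary}). The class $\xi$ is transgressive, $\eta=\beta\xi$, and the $p$-th power of a class of even degree is its image under a Steenrod operation. Hence
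\begin{equation}\label{eq:transgression}
\eta^{p^k}\text{ survives to }E_{2p^k+1}\text{ for every }k\ge0 .
\end{equation}

\subsection{Quotient of order $p$}\label{subsec:quotient}
Let $N\unlhd G$ have index $p$, and let $\sigma$ be the automorphism of $S=H^*(N)$ induced by a generator of $G/N\cong C_p$. The periodic resolution of $C_p$ gives
\[
H^0(C_p;S)=\ker(\sigma-1),\qquad H^1(C_p;S)=\ker(1+\sigma+\dots+\sigma^{p-1})/\im(\sigma-1).
\]
Multiplication by a generator $y$ of $H^2(C_p)$ maps $H^s(C_p;S)$ onto $H^{s+2}(C_p;S)$ for all $s\ge0$. Finally, if $u\in S$ is homogeneous of even degree, its Evens norm is a class in $H^*(G)$ that restricts to $u\,\sigma(u)\cdots\sigma^{p-1}(u)$ \cite[\S6.1]{Evens}.

\section{Preliminaries: Power structure of $p$-groups}\label{sec:groups}

We write $\Phi(K)$ for the Frattini subgroup of $K$, and $K^{m}$ for the subgroup generated by the $m$-th powers.

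\subsection{Chains of bounded width}\label{subsec:chains}

\begin{Defi}
An \emph{$r$-chain} of a group $K$ is a series $K=K_0\ge K_1\ge\cdots$ of normal subgroups of $K$ such that, for all $j\ge0$,
\[
K_j^p\le K_{j+1}\le\Phi(K_j)\qquad\text{and}\qquad |K_j:K_{j+1}|\le p^r .
\]
\end{Defi}

Such a series reaches the trivial group. If $K$ has rank at most $r$, then its Frattini series, $K_{j+1}=\Phi(K_j)$, is an $r$-chain. The next lemma uses a device of Lubotzky and Mann \cite{LM}, namely passing to a subgroup that centralizes small sections.

\begin{Lem}\label{lem:chain}
A group $K$ with an $r$-chain has a subgroup $N$ of index at most $p^{16r^3}$ with an $r$-chain $(N_j)$ such that the following hold for all $j\ge0$. Here $W=N_j/N_{j+4}$ and $p^{r_j}=|N_j:N_{j+1}|$.
\begin{enumerate}
\item $W$ is central in $N/N_{j+4}$, and $W^{p^i}=N_{j+i}/N_{j+4}$ for $0\le i\le4$.
\item $r_j\ge r_{j+1}$, and if $r_j=r_{j+3}$, then $W\cong (C_{p^4})^{r_j}$.
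\end{enumerate}
\end{Lem}

\begin{proof}
Put $s=16r^2$. The group $K_j/K_{j+4}$ has order at most $p^{4r}$, so it can be generated by $4r$ elements and has at most $p^s$ automorphisms. Consider the images of $K_0,K_1,\dots$ in $\Aut(K_j/K_{j+4})$. Each lies in the Frattini subgroup of the previous one, so they decrease strictly until they become trivial. Hence $K_s$ centralizes $K_j/K_{j+4}$ for every $j$.

Set $N=K_s$ and $N_j=K_{s+j}$. Then $|K:N|\le p^{rs}$, and $W$ is central in $N/N_{j+4}$. The Frattini subgroup of an abelian group is its subgroup of $p$-th powers, so the rest of (1) follows from the definition of an $r$-chain. By (1), for $0\le i\le 3$ the number of cyclic factors of $W$ of order greater than $p^i$ is $r_{j+i}$, and $W^{p^4}=1$. This gives (2).
\end{proof}

\subsection{The Jennings Lie algebra}\label{subsec:jennings}
We recall the following results of Jennings and Lazard; see \cite[Chapters 11 and 12]{DDMS}. Let $I$ be the augmentation ideal of $\F_pG$. The dimension subgroups $D_i=G\cap(1+I^i)$ form a descending series of characteristic subgroups from $D_1=G$ to $1$, with $[D_i,D_j]\le D_{i+j}$ and $D_i^p\le D_{pi}$. Commutators and $p$-th powers make
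\[
L=\bigoplus_{i\ge1}L_i,\qquad L_i=D_i/D_{i+1},
\]
a graded restricted Lie algebra over $\F_p$. As a restricted Lie algebra it is generated by $L_1$.

In a restricted Lie algebra, $\ad(u^{[p]})=(\ad u)^p$ and $(\lambda u)^{[p]}=\lambda^pu^{[p]}$ for scalars $\lambda$. Moreover $(u+v)^{[p]}-u^{[p]}-v^{[p]}$ is a linear combination of Lie products of length $p$ in $u$ and $v$. The restricted structure extends to $\overline L=L\otimes\overline{\F}_p$, where $\overline{\F}_p$ is an algebraic closure \cite[\S V.7]{Jacobson}. By the formulae above, the $p$-map sends $\overline L_i$ into $\overline L_{pi}$. We write $u^{[p^k]}$ for its $k$-th iterate.

\subsection{Groups of fixed coclass}\label{subsec:coclass}
In this subsection $G$ has coclass $c$, and $n=2p^{2c}$. Each non-trivial factor of the lower central series $(\gamma_i(G))$ has order at least $p$, so $|G:\gamma_{n+1}(G)|\le p^{n+c}$. Since $\gamma_{n+1}(G)\le D_{n+1}$, we get
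\begin{equation}\label{eq:coclass}
\dim L_1+\dots+\dim L_n\le n+c .
\end{equation}
Let $M$ be the ordinary Lie subalgebra of $L$ generated by $L_1$, so that $M_1=L_1$ and $M_{i+1}=[L_1,M_i]$. The following lemma is in the spirit of the work of Shalev \cite{Shalev} and of Riley and Semple \cite{RS} on the coclass conjectures.

\begin{Lem}\label{lem:lie}
We have $M_i=0$ for all $i\ge n$, and hence $\dim M\le n+c$.
\end{Lem}

\begin{proof}
Suppose that $M_n\ne0$, so that $M_i\ne0$ for all $i\le n$. By \eqref{eq:coclass}, at most $c$ indices $i\le n$ have $\dim L_i>1$. The $c+1$ intervals $[p^{2j},2p^{2j}]$, $0\le j\le c$, are disjoint and lie in $[1,n]$. So there is a power $q$ of $p$ such that $L_i=M_i$ is one-dimensional for $q\le i\le2q$.

For $q\le i<2q$ we have $[L_1,L_i]=L_{i+1}\neq0$, so the centralizer of $\overline L_i$ in $\overline L_1$ is a proper subspace. As $\overline{\F}_p$ is infinite, some $x\in\overline L_1$ lies in none of these subspaces. Then $(\ad x)^q$ maps $\overline L_q$ onto $\overline L_{2q}\ne0$. However, $(\ad x)^q=\ad(x^{[q]})$ with $x^{[q]}\in\overline L_q$, and $[\overline L_q,\overline L_q]=0$ because $\overline L_q$ is one-dimensional. This contradiction shows that $M_n=0$. The bound on $\dim M$ now follows from \eqref{eq:coclass}.
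\end{proof}

The passage from nilpotency of $M$ to the power structure of $G$ goes back to Lazard \cite{Lazard}. We only need the following easy form of it.

\begin{Prop}\label{prop:coclasschain}
The subgroup $D_n$ has index at most $p^{n+c}$ in $G$, and the subgroups $K_j=D_{np^j}$, $j\ge0$, form an $(n+c)$-chain of $D_n$.
\end{Prop}

\begin{proof}
The bound on the index follows from \eqref{eq:coclass}. Let $\mathcal B$ be a homogeneous basis of $M$. By Lemma \ref{lem:lie}, it has at most $n+c$ elements, all of degree less than $n$. Consider the span of the homogeneous elements $b^{[p^k]}$ with $b\in\mathcal B$ and $k\ge0$. It contains $M$. The bracket of any two of its elements lies in $M$, because $\ad(b^{[p^k]})=(\ad b)^{p^k}$. By the formula for $(u+v)^{[p]}$, it is therefore closed under the $p$-map too. So this span is all of $L$.

Let $m\ge n$. For each $b\in\mathcal B$ there is exactly one $k$ with $m\le p^k\deg b<pm$, whence $|D_m:D_{pm}|\le p^{n+c}$. For $i\ge pm$, the space $L_i$ is spanned by elements $b^{[p^k]}$ with $k\ge1$, and these are $p$-th powers of elements of degree $i/p\ge m$. Thus $D_i\le D_m^pD_{i+1}$ for all $i\ge pm$, and descending induction on $i$ gives $D_{pm}\le D_m^p$. Hence $D_{pm}=D_m^p\le\Phi(D_m)$. Now take $m=np^j$.
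\end{proof}

\section{Counting theorems}\label{sec:counting}

We begin with two algebraic lemmas. The first is \cite[Theorem 2.1]{Carlson}, and we include a proof for completeness.

\begin{Lem}\label{lem:graded}
Let $S$ be a finitely generated bigraded algebra. Up to isomorphism, only finitely many algebras $R$ have a descending multiplicative filtration $(F^sR)_{s\ge0}$, finite in each degree, whose associated bigraded algebra is $S$.
\end{Lem}

\begin{proof}
Fix a presentation $S=T/(f_1,\dots,f_m)$, where $T$ is free graded-commutative on finitely many bihomogeneous generators of positive total degree and the $f_i$ are bihomogeneous. Filter $T$ by the first degree. Given $R$, lift the generators of $S$ to $R$. This defines a filtered homomorphism $\varphi\colon T\to R$ that induces the surjection $T\to S$ on associated graded algebras. Hence $\varphi(F^sT)=F^sR$ for all $s$.

If $f_i$ has bidegree $(s,t)$, then $\varphi(f_i)\in F^{s+1}R$. So $\varphi(f_i)=\varphi(g_i)$ for some $g_i\in F^{s+1}T$ of total degree $s+t$. The algebra $R'=T/(f_1-g_1,\dots,f_m-g_m)$ maps onto $R$, and its associated graded algebra is a quotient of $S$. Comparing dimensions in each degree gives $R'\cong R$. There are only finitely many choices for the $g_i$.
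\end{proof}

The second lemma differs from \cite[Proposition 3.1]{Carlson} in that no bound is assumed for the page at which the spectral sequence stops.

\begin{Lem}\label{lem:count}
Let $A$ be a first quadrant bigraded algebra that is finitely generated as a module over a finitely generated bigraded subalgebra $P$. Consider the multiplicative spectral sequences with $E_2=A$ in which $P$ consists of permanent cycles. Up to isomorphism, only finitely many algebras occur as their abutments.
\end{Lem}

\begin{proof}
Write $E_n=Z_n/B_n$ with $B_n\subseteq Z_n\subseteq A$, for $2\le n\le\infty$. Here $Z_n$ is a subalgebra containing $P$, and $B_n$ is an ideal of $Z_n$. Both are submodules of the noetherian $P$-module $A$, and $d_n$ is $P$-linear in the graded sense. In particular $E_\infty$ is a finitely generated algebra. By Lemma \ref{lem:graded}, it suffices to show that only finitely many pairs $(Z_\infty,B_\infty)$ occur.

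Say that a spectral sequence \emph{visits} a pair $(Z,B)$ if $(Z_n,B_n)=(Z,B)$ for some finite $n$. Call $(Z,B)$ \emph{bad} if the spectral sequences that visit it give infinitely many pairs $(Z_\infty,B_\infty)$. We must show that $(A,0)$ is not bad. If it is, choose a bad pair $(Z,B)$ with $B$ maximal.

Fix finitely many bihomogeneous generators of the $P$-module $Z/B$. A differential $d_n$ on $Z/B$ is determined by its values on them. For each $n$ there are finitely many choices for these values. For large $n$ they all vanish, since they lie below the first quadrant. So only finitely many non-zero differentials can occur on $Z/B$.

It follows that a spectral sequence visiting $(Z,B)$ either has $(Z_\infty,B_\infty)=(Z,B)$, or visits one of finitely many pairs $(Z',B')$ with $B'\supsetneq B$. By maximality none of these pairs is bad. So $(Z,B)$ is not bad either, a contradiction.
\end{proof}

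We now prove the two halves of Proposition \ref{prop:introstep}. In each case the task is to find a subalgebra $P$ that does not depend on the group. In the first case the norm is used as in Evens' proof of finite generation \cite{Evens}.

\begin{Thm}\label{thm:index}
Let $S$ be a finitely generated algebra. Only finitely many isomorphism types of algebras $H^*(G)$ occur among the groups $G$ having a subgroup $N$ of index $p$ with $H^*(N)\cong S$.
\end{Thm}

\begin{proof}
The subgroup $N$ is normal. As $S$ has only finitely many graded automorphisms, we may fix the automorphism $\sigma$ of Subsection \ref{subsec:quotient}. This fixes the bigraded algebra $A=E_2=H^*(C_p;S)$.

Choose a finite set of homogeneous generators of $S$ of positive degree. Let $u_1,\dots,u_m$ be the non-leading coefficients of the polynomials
\[
\prod_{i=0}^{p-1}\bigl(X-\sigma^i(x^2)\bigr),
\]
where $x$ runs through these generators. The $u_j$ are $\sigma$-invariant and homogeneous of even degree, and each $x$ is integral over the subalgebra they generate. Hence $S$ is a finitely generated module over the subalgebra $U$ generated by $u_1^p,\dots,u_m^p$.

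The Evens norm of $u_j$ restricts to $u_j^p$. So the subalgebra $P$ of $A$ generated by $U\subseteq A^{0,*}$ and $y\in A^{2,0}$ consists of permanent cycles. The columns $A^{0,*}$ and $A^{1,*}$ are subquotients of the $U$-module $S$, and they generate $A$ under multiplication by $y$. Thus $A$ is finitely generated over $P$. Since $A$ and $P$ depend only on $S$ and $\sigma$, Lemma \ref{lem:count} applies.
\end{proof}

In the second case we use the ideals generated by the successive transgressions of the classes $\eta^{p^k}$, which are familiar from Quillen's work on extraspecial groups \cite{Quillen}.

\begin{Thm}\label{thm:central}
Let $R$ be a finitely generated algebra. Only finitely many isomorphism types of algebras $H^*(G)$ occur among the groups $G$ having a central subgroup $C$ of order $p$ with $H^*(G/C)\cong R$.
\end{Thm}

\begin{proof}
Consider the finite sequences $(\theta_0,\dots,\theta_k)$, with $\theta_i\in R^{2p^i+1}$, in which no term lies in the ideal generated by the preceding ones. Together with the empty sequence they form a tree, in which each vertex has finitely many successors. This tree has no infinite branch, because $R$ is noetherian, so it is finite by K\"onig's lemma. Hence there is an integer $\ell$, depending only on $R$, such that no sequence $(\theta_0,\dots,\theta_\ell)$ belongs to the tree.

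Now consider the spectral sequence of $C\unlhd G$, with $E_2=A=R\otimes H^*(C)$. By \eqref{eq:transgression}, the element $d_{2p^i+1}(\eta^{p^i})$ is defined. It lies in the bottom row, and we represent it by some $\theta_i\in R^{2p^i+1}$. By the choice of $\ell$, there is $k\le\ell$ with $\theta_k\in(\theta_0,\dots,\theta_{k-1})$. The kernel of $R\to E_{2p^k+1}^{*,0}$ is an ideal that contains $\theta_0,\dots,\theta_{k-1}$, so it contains $\theta_k$. Thus $d_{2p^k+1}(\eta^{p^k})=0$, and the later differentials vanish on $\eta^{p^k}$ for degree reasons. So $\eta^{p^k}$ is a permanent cycle, and hence so is $\eta^{p^\ell}$. Apply Lemma \ref{lem:count} with $P=R[\eta^{p^\ell}]$.
\end{proof}

To keep track of repeated applications, define sets $\R_0\subseteq\R_1\subseteq\cdots$ of isomorphism types of algebras as follows. Put $\R_0=\{\F_p\}$. Obtain $\R_{m+1}$ by adding to $\R_m$ the algebra $H^*(G)$ whenever $G$ has a subgroup of index $p$, or a quotient by a central subgroup of order $p$, whose cohomology lies in $\R_m$.

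\begin{Cor}\label{cor:count}
Each set $\R_m$ is finite. Let $X$ be a subgroup of $G$ of index at most $p^a$, or a quotient of $G$ by a central subgroup of order at most $p^a$. If $H^*(X)\in\R_m$, then $H^*(G)\in\R_{m+a}$.
\end{Cor}

\begin{proof}
Finiteness follows from Theorems \ref{thm:index} and \ref{thm:central} by induction on $m$. For the second assertion, join $X$ to $G$ by at most $a$ steps of order $p$.
\end{proof}

\section{Cohomology of quotients by central subgroups}\label{sec:central}

\subsection{Cyclic and homocyclic subgroups}
The following computation is standard. Its first part is the rank one case of a theorem of Duflot \cite{Duflot}, and arguments like the second part underlie \cite{Weigel} and \cite{MS}. A homogeneous element is \emph{regular} if multiplication by it is injective.

\begin{Lem}\label{lem:regular}
Let $C\le G$ be central of order $p$, put $R=H^*(G/C)$, and let $e\in R^2$ be the extension class. Suppose that $e'\in H^2(G)$ restricts non-trivially to $C$.
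\begin{enumerate}
\item The element $e'$ is regular in $H^*(G)$.
\item If $e$ is regular in $R$, then there is an isomorphism $(R/eR)[X]\to H^*(G)$ that sends $X$ to $e'$. Here $X$ is an indeterminate of degree $2$.
\end{enumerate}
\end{Lem}

\begin{proof}
After multiplying $e'$ by a scalar, we may assume that it restricts to $\eta$. So $\eta$ is a permanent cycle, and by Subsection \ref{subsec:kernel},
\[
E_3=\bigl(R/eR\oplus\Ann_R(e)\,\xi\bigr)\otimes\F_p[\eta].
\]
This is generated over $\F_p[\eta]$ by the rows $0$ and $1$, on which $d_n$ vanishes for $n\ge3$. Hence $E_3=E_\infty$. Multiplication by $e'$ induces multiplication by $\eta$ on $E_\infty$, which is injective. This proves (1).

If $e$ is regular, then $E_\infty=(R/eR)[\eta]$. Inflation and $X\mapsto e'$ define a homomorphism $(R/eR)[X]\to H^*(G)$. Filter its source by the degree in $R/eR$. Then it induces an isomorphism of associated graded algebras, so it is an isomorphism.
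\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:introcyclic}]
Put $\Gamma_i=\Gamma/\langle z^{p^i}\rangle$ and $R_i=H^*(\Gamma_i)$ for $0\le i\le4$. For $i\le3$, the map $\Gamma_{i+1}\to\Gamma_i$ is a central extension with kernel of order $p$. Let $e_i\in H^2(\Gamma_i)$ be its class.

For $1\le i\le3$, the kernel of $\Gamma_i\to\Gamma_{i-1}$ has a cyclic preimage of order $p^2$ in $\Gamma_{i+1}$, so $e_i$ restricts non-trivially to that kernel. We may therefore apply Lemma \ref{lem:regular} to $\Gamma_i\to\Gamma_{i-1}$, with $e=e_{i-1}$ and $e'=e_i$. By part (1), $e_1$ and $e_2$ are regular. By part (2),
\[
R_2\cong(R_1/e_1R_1)[X]\qquad\text{and}\qquad R_3\cong(R_2/e_2R_2)[X].
\]
In the first isomorphism $e_2$ corresponds to $X$, so $R_2/e_2R_2\cong R_1/e_1R_1$. Therefore $R_3\cong R_2$.
\end{proof}

\begin{Cor}\label{cor:homocyclic}
If $W\cong(C_{p^4})^d$ is a central subgroup of a group $\Gamma$, then $H^*(\Gamma/W^{p^2})\cong H^*(\Gamma/W^{p^3})$.
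\end{Cor}

\begin{proof}
Choose a basis $w_1,\dots,w_d$ of $W$, and put
\[
U_i=\langle w_1^{p^3},\dots,w_i^{p^3},w_{i+1}^{p^2},\dots,w_d^{p^2}\rangle\qquad(0\le i\le d).
\]
For $i\geq1$, let $V_i$ be generated by the same list with the power of $w_i$ left out. The image of $w_i$ in $\Gamma/V_i$ is central of order $p^4$, so Proposition \ref{prop:introcyclic} gives $H^*(\Gamma/U_{i-1})\cong H^*(\Gamma/U_i)$. Finally, $U_0=W^{p^2}$ and $U_d=W^{p^3}$.
\end{proof}

\subsection{Groups with a chain of bounded width}

\begin{Prop}\label{prop:main}
If $K$ has an $r$-chain, then $H^*(K)\in\R_{f(r)}$, where $f(r)=16r^3+r(3r+2)$.
\end{Prop}

\begin{proof}
Take $N$, $N_j$ and $r_j$ as in Lemma \ref{lem:chain}, and put $Q_j=N/N_j$. Then $Q_0=1$, and $Q_j=N$ for large $j$. Each $Q_{j+1}\to Q_j$ is a central extension with kernel of order at most $p^r$.

Suppose that $r_j=r_{j+3}$. By Lemma \ref{lem:chain}, Corollary \ref{cor:homocyclic} applies to $\Gamma=N/N_{j+4}$ and $W=N_j/N_{j+4}$, and it gives
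\[
H^*(Q_{j+2})\cong H^*(Q_{j+3}).
\]
The sequence $(r_j)$ is non-increasing and eventually zero. So the number of indices $j$ with $r_j\ne r_{j+3}$ is at most
\[
\sum_{j\ge0}(r_j-r_{j+3})=r_0+r_1+r_2\le3r .
\]
Allowing also for the first two steps, we see that the isomorphism type changes at most $3r+2$ times along the sequence $H^*(Q_0),H^*(Q_1),\dots$. Applying Corollary \ref{cor:count} at each change gives $H^*(N)\in\R_{r(3r+2)}$. Since $|K:N|\le p^{16r^3}$, one more application gives $H^*(K)\in\R_{f(r)}$.
\end{proof}

\section{Carlson's conjecture}\label{sec:carlson}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
If $G$ has rank at most $r$, then its Frattini series is an $r$-chain. By Proposition \ref{prop:main}, $H^*(G)$ lies in $\R_{f(r)}$, and this set is finite by Corollary \ref{cor:count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coclass}]
Let $G$ have coclass $c$, and put $r=2p^{2c}+c$. By Proposition \ref{prop:coclasschain}, $G$ has a subgroup $K$ of index at most $p^r$ with an $r$-chain. Proposition \ref{prop:main} gives $H^*(K)\in\R_{f(r)}$. By Corollary \ref{cor:count}, $H^*(G)$ lies in the finite set $\R_{f(r)+r}$, which depends only on $p$ and $c$.
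\end{proof}

\end{document}
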